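\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Lie}{\mathrm{Lie}}

\title[Homogeneous H\"ormander operators via scaling]
{The global fundamental solution of homogeneous H\"ormander operators
via a scaling argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL=\sum_{i=1}^m X_i^2$ be a H\"ormander operator on $\R^n$ whose vector
fields are homogeneous of degree $1$ for dilations $\delta_\lambda$ of
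homogeneous dimension $q>2$. Biagi and Bonfiglioli proved that $\LL$ lifts to a
sub-Laplacian on a Carnot group $\R^n\times\R^p$, and that integrating the
fundamental solution of the latter over $\R^p$ gives a symmetric global
fundamental solution $\Gamma$ of $\LL$. We give a short proof of their theorem in
full. We show that
$\Gamma(x;y)=\int_0^\infty t^{q-3}K(\delta_t x,\delta_t y)\,\dd t$ for a smooth
kernel $K$, and we read the finiteness, smoothness, decay and local integrability
of $\Gamma$ from this formula. One rescaled identity on the group then gives both
the equation for $\Gamma$ and its uniqueness, and symmetry follows by a change of
variable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Newtonian kernel of $\R^n\times\R^p$ is a superposition of dilates of a single
function: if $n>2$, then
\[
 \big(|x|^2+|\xi|^2\big)^{(2-n-p)/2}
 =c\int_0^\infty t^{n+p-3}\,e^{-t^2(|x|^2+|\xi|^2)}\,\dd t .
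\]
In this form it is easy to \emph{saturate} the variable $\xi$, that is, to
integrate it out. Each dilate loses a factor $t^p$, and what remains is a multiple
of $\int_0^\infty t^{n-3}e^{-t^2|x|^2}\dd t$, the Newtonian kernel of $\R^n$. The
condition $n>2$ is just the integrability of $t^{n-3}$ at $0$.

Saturation also applies to operators with no translation invariance. For instance,
the Grushin operator $\de_{x_1}^2+(x_1\de_{x_2})^2$ is the action of the Heisenberg
sub-Laplacian $\de_{x_1}^2+(x_1\de_{x_2}+\de_\xi)^2$ on functions independent of
$\xi$, and its fundamental solution is the $\xi$-integral of the Heisenberg one.
Biagi and Bonfiglioli \cite{BB} proved that every homogeneous H\"ormander sum of
squares behaves in this way. The purpose of this paper is to show that their
theorem can be proved along the lines of the Euclidean computation above.
\medskip

We fix on $\R^n$ the dilations
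\[
 \delta_\lambda x=(\lambda^{\sigma_1}x_1,\ldots,\lambda^{\sigma_n}x_n),\qquad
 1=\sigma_1\le\cdots\le\sigma_n,\qquad q:=\textstyle\sum_{j}\sigma_j .
\]
Let $X_1,\ldots,X_m$ be smooth vector fields on $\R^n$, linearly independent as
differential operators, and let $\fa$ be the Lie algebra they generate. We assume:
\begin{itemize}
\item[(H1)] $X_i(f\circ\delta_\lambda)=\lambda\,(X_if)\circ\delta_\lambda$ for all
 $f\in C^\infty(\R^n)$, $\lambda>0$ and $i=1,\ldots,m$;
\item[(H2)] $\{A(0):A\in\fa\}=\R^n$.
\end{itemize}
We set $\LL=\sum_iX_i^2$, $N=\dim\fa$ and $p=N-n$. (We shall see that $N<\infty$.
The case $p=0$ is allowed, $\R^0$ being a point of unit mass.) We write
$\pi(x,\xi)=x$ for the projection of $\R^N=\R^n\times\R^p$ onto $\R^n$. A vector
field $Z$ on $\R^N$ \emph{lifts} $X$ if $Z(f\circ\pi)=(Xf)\circ\pi$ for all
$f\in C^\infty(\R^n)$. As in \cite{BB}, homogeneous Carnot groups are those of
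\cite[Section 1.4]{BLU}, up to a permutation of the coordinates.

\begin{thm}[Biagi, Bonfiglioli \cite{BB}]\label{thm:main}
Assume \emph{(H1)}, \emph{(H2)} and $q>2$. There is a homogeneous Carnot group
$\G=(\R^N,\star,d_\lambda)$, of step $\sigma_n$ and with $m$ generators, such that
$\Lie(\G)$ is generated by liftings $Z_1,\ldots,Z_m$ of $X_1,\ldots,X_m$.

Let $\gamma$ be the fundamental solution of $\LL_\G=\sum_iZ_i^2$ with pole at $0$
which vanishes at infinity, and put
\begin{equation}\label{eq:Gamma}
 \Gamma(x;y)=\int_{\R^p}\gamma\big((x,0)^{-1}\star(y,\eta)\big)\,\dd\eta
 \qquad(x\ne y).
\end{equation}
Then the following facts hold.
\begin{itemize}
\item[(a)] For each $x\in\R^n$ we have $\Gamma(x;\cdot)\in L^1_{\rm loc}(\R^n)$ and
\[
 \int_{\R^n}\Gamma(x;y)\,\LL\varphi(y)\,\dd y=-\varphi(x)
 \qquad\text{for all }\varphi\in C_0^\infty(\R^n).
\]
\item[(b)] $0<\Gamma<\infty$, and
 $\Gamma(\delta_\lambda x;\delta_\lambda y)=\lambda^{2-q}\,\Gamma(x;y)$ for all
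 $\lambda>0$.
\item[(c)] $\Gamma$ is smooth off the diagonal and belongs to
 $L^1_{\rm loc}(\R^n\times\R^n)$.
\item[(d)] $\Gamma(x;y)\to0$ as $|y|\to\infty$, uniformly for $x$ in compact sets.
\item[(e)] $\Gamma(x;y)=\Gamma(y;x)$, and the function
 $\Gamma(x;\cdot)=\Gamma(\cdot;x)$ is $\LL$-harmonic on $\R^n\setminus\{x\}$.
\item[(f)] $\Gamma$ is the only function satisfying \emph{(a)} such that each
 $\Gamma(x;\cdot)$ is continuous on $\R^n\setminus\{x\}$ and vanishes at infinity.
\end{itemize}
\end{thm}

Here is the method. The group $\G$ acts on $\R^n$ on the right, and we write
$x\cdot g$ for this action. We express $\gamma$ as a superposition of dilates of
one test function. Saturating a test function raises no question of convergence
and produces a smooth kernel $K$, so we obtain
\begin{equation}\label{eq:scale}
 \Gamma(x;y)=\int_0^\infty t^{q-3}\,K(\delta_tx,\delta_ty)\,\dd t .
\end{equation}
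For $x\neq y$ the integrand vanishes when $t$ is large, and (b), (c), (d) follow at
once. Next, we cut off $\gamma$ rather than the test function, and we rescale the
resulting identity. This shows that the formula in (a) holds for every smooth
$\varphi$ vanishing at infinity such that $\LL\varphi$ has compact support, which
gives (a) and (f) together. Symmetry comes from the substitution
$(x,g)\mapsto(x\cdot g,g^{-1})$.

The results we quote are the Campbell--Baker--Hausdorff formula, the basic
properties of $\gamma$ on a Carnot group (Theorem \ref{thm:Folland}), and, for (f)
only, H\"ormander's theorem \cite{Hor} that a sum of squares satisfying the rank
condition at every point is hypoelliptic. No result of \cite{BB} or \cite{Fo77} is
assumed.
\medskip

We close with some comments on earlier work. The local lifting theorem is due to
Rothschild and Stein \cite{RS}, and its global homogeneous version to Folland
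\cite{Fo77}; see also the exposition by Bonfiglioli \cite{Bon}. The coordinates in
which Folland's map becomes a projection were found in \cite{BB}, together with the
dilation argument showing that they are global. Section \ref{sec:lift} is a
condensed account of these constructions, and we claim no new idea there.

Our simplification concerns the analysis. In \cite{BB}, property (a) comes from a
general theorem on \emph{saturable liftings}, which requires bounds on the
coefficients of $\LL_\G-\LL$. The convergence of \eqref{eq:Gamma} uses the
polynomial structure of $(x,0)^{-1}\star(y,\eta)$ and a change of variable in the
fibers. Symmetry is deduced from a right-inverse property, the maximum principle
for $\LL$ and a separability argument, and joint smoothness is deduced from symmetry
and hypoellipticity on $\R^n\times\R^n$. None of these steps is needed here. The
same saturation theorem underlies the later results of Biagi and Bonfiglioli
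\cite{BBheat} on heat kernels and of Biagi and Bramanti \cite{BBr} on higher order
operators. Galeotti \cite{Gal} treats the lifting as a right action, as we do, and
extends saturation to non-nilpotent algebras, again by studying the remainder
$\LL_\G-\LL$.

The tools we use instead are familiar from other settings. Formula
\eqref{eq:transfer} below is the starting point of the transference method of
Coifman and Weiss \cite{CW}, applied to Grushin operators by Robinson and Sikora
\cite{RoSi}, among others. Splitting a homogeneous kernel into dilates of a bump
function is standard for singular integrals, and \eqref{eq:scale} is in the spirit
of the description of pseudodifferential operators by Debord and Skandalis
\cite{DS}. Truncating a fundamental solution to get a compactly supported
parametrix is classical.
\medskip

The paper is organized as follows. Section \ref{sec:lift} constructs $\G$ and its
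action. In Section \ref{sec:scale} we prove \eqref{eq:scale} and (b), (c), (d). In
Section \ref{sec:fund} we prove (a), (e), (f). Section \ref{sec:ex} contains an
example.

\section{The lifting group and its action on $\R^n$}\label{sec:lift}

We give the monomial $x^\alpha$ the degree $\sum_j\alpha_j\sigma_j$. A smooth
function $f$ with $f\circ\delta_\lambda=\lambda^af$ for all $\lambda>0$ is a linear
combination of monomials of degree $a$. Indeed, its derivatives of high order are
continuous at $0$ and homogeneous of negative degree, so they vanish.

Let $\fa_1=\mathrm{span}\{X_1,\ldots,X_m\}$ and $\fa_{k+1}=[\fa_1,\fa_k]$. By (H1),
any $A\in\fa_k$ is homogeneous of degree $k$, so its $i$-th coefficient is a
homogeneous polynomial of degree $\sigma_i-k$. Hence $A$ lowers the degree of
polynomials by $k$, we have $A=0$ if $k>\sigma_n$, and $A(0)$ lies in
$E_k:=\mathrm{span}\{e_i:\sigma_i=k\}$. By (H2), the $\sigma_i$ are therefore
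integers and $A\mapsto A(0)$ maps $\fa_k$ onto $E_k$. In particular
\[
 \fa=\fa_1\oplus\cdots\oplus\fa_{\sigma_n}
\]
is a finite-dimensional stratified algebra of step exactly $\sigma_n$. Let
$\Delta_\lambda$ be the automorphism of $\fa$ which equals $\lambda^k$ on $\fa_k$.

We recall that the Campbell--Baker--Hausdorff product
$A\diamond B=A+B+\frac12[A,B]+\cdots$ makes $\fa$ a Lie group with Lie algebra $\fa$
and one-parameter subgroups $t\mapsto tA$, and that $e^Ae^B=e^{A\diamond B}$ in any
representation of $\fa$ by strictly triangular matrices (see
\cite[Section 1.2]{CG}).

\begin{lem}\label{lem:action}
The group $(\fa,\diamond)$ has a smooth right action $(x,A)\mapsto x\cdot A$ on
$\R^n$ such that
\begin{equation}\label{eq:action}
 \frac{\dd}{\dd t}\Big|_{t=0}x\cdot(tA)=A(x),\qquad
 \delta_\lambda(x\cdot A)=(\delta_\lambda x)\cdot(\Delta_\lambda A).
\end{equation}
\end{lem}

\begin{proof}
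Each $A\in\fa$ is a derivation of $\R[x_1,\ldots,x_n]$ which lowers degrees. So
$e^A=\sum_jA^j/j!$ is a finite sum on each polynomial, and it is an algebra
homomorphism by the Leibniz rule. Let $x\cdot A$ be the value at $x$ of
$(e^Ax_1,\ldots,e^Ax_n)$. This is polynomial in $(x,A)$, it satisfies $x\cdot0=x$
and the first identity in \eqref{eq:action}, and
\[
 f(x\cdot A)=(e^Af)(x)\qquad\text{for every polynomial $f$.}
\]
On the polynomials of degree at most $\sigma_n$, the algebra $\fa$ acts by strictly
triangular matrices. For a coordinate function $f$ we thus get
\[
 f\big((x\cdot A)\cdot B\big)=(e^Bf)(x\cdot A)=(e^Ae^Bf)(x)
 =f\big(x\cdot(A\diamond B)\big).
\]
Finally, $A(f\circ\delta_\lambda)=((\Delta_\lambda A)f)\circ\delta_\lambda$ gives
$e^A(f\circ\delta_\lambda)=(e^{\Delta_\lambda A}f)\circ\delta_\lambda$, which is the
second identity in \eqref{eq:action}.
\end{proof}

\begin{prop}\label{prop:lift}
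There exist $\G=(\R^n\times\R^p,\star,d_\lambda)$ and $Z_1,\ldots,Z_m$ as in the
first part of Theorem \ref{thm:main}, with dilations of the form
$d_\lambda(x,\xi)=(\delta_\lambda x,\delta^*_\lambda\xi)$ and with each $Z_i$
homogeneous of degree $1$. Moreover, $\G$ has a smooth right action on $\R^n$ such
that
\begin{equation}\label{eq:equiv}
 \pi\big((x,\xi)\star g\big)=x\cdot g,\qquad
 \delta_\lambda(x\cdot g)=(\delta_\lambda x)\cdot(d_\lambda g).
\end{equation}
Lebesgue measure is preserved by the maps $x\mapsto x\cdot g$ on $\R^n$, and by the
translations and the inversion of $\G$.
\end{prop}

\begin{proof}
Since $A\mapsto A(0)$ maps each $\fa_k$ onto $E_k$, we can complete its $n$
components to a basis of $\fa^*$ by linear forms $\ell_1,\ldots,\ell_p$, each of
which vanishes on all layers but one. Then $\ell=(\ell_1,\ldots,\ell_p)$ satisfies
$\ell\circ\Delta_\lambda=\delta^*_\lambda\circ\ell$, where $\delta_\lambda^*$ is a
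diagonal dilation of $\R^p$ with positive integer exponents. We set
$d_\lambda=(\delta_\lambda,\delta^*_\lambda)$ and
\[
 T:\fa\to\R^n\times\R^p,\qquad T(A)=\big(0\cdot A,\ \ell(A)\big).
\]
By \eqref{eq:action}, $T\circ\Delta_\lambda=d_\lambda\circ T$, and the differential
of $T$ at $0$ is the isomorphism $A\mapsto(A(0),\ell(A))$. So $T$ is a
diffeomorphism between neighborhoods $U$ and $V$ of the origins, and hence between
$\Delta_\lambda U$ and $d_\lambda V$ for every $\lambda$. These sets contain any
given bounded sets when $\lambda$ is large, so $T$ is a global diffeomorphism.

We use $T$ to carry $\diamond$ to a group law $\star$ on $\R^N$, and we put
$x\cdot T(A):=x\cdot A$. Then the $d_\lambda$ are automorphisms, and
$\pi(g)=0\cdot g$. Thus $\pi(g'\star g)=\pi(g')\cdot g$, and \eqref{eq:equiv} holds.
Let
\[
 Z_iu(g)=\frac{\dd}{\dd t}\Big|_{t=0}u\big(g\star T(tX_i)\big).
\]
These are the left-invariant fields corresponding to the basis $X_1,\ldots,X_m$ of
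$\fa_1$ under $\Lie(\G)\cong\fa$. They are therefore homogeneous of degree $1$ and
generate $\Lie(\G)$, and $\G$ is a homogeneous Carnot group of step $\sigma_n$ with
$m$ generators. They lift the $X_i$, because
\[
 Z_i(f\circ\pi)(g)=\frac{\dd}{\dd t}\Big|_{t=0}f\big(\pi(g)\cdot(tX_i)\big)
 =(X_if)(\pi(g)).
\]

Let $J(x,g)$ be the Jacobian determinant of $x\mapsto x\cdot g$. By
\eqref{eq:equiv} we have $J(x,g)=J(\delta_\lambda x,d_\lambda g)$, and letting
$\lambda\to0$ gives $J\equiv J(0,0)=1$. As the $d_\lambda$ are automorphisms, the
same argument applies to the left and right translations of $\G$, and to the
inversion, whose Jacobian determinant at $0$ is $\pm1$.
\end{proof}

\begin{rem}\label{rem:lift}
(1) The flows of $X_i$ and $Z_i$ are $x\mapsto x\cdot(tX_i)$ and
$g\mapsto g\star T(tX_i)$. They preserve Lebesgue measure, so $\LL$ and $\LL_\G$
are formally self-adjoint.

(2) The $Z_i$ and their commutators span $\R^N$ at every point, and they lift the
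$X_i$ and their commutators. Hence the rank condition for $\LL$ holds on all of
$\R^n$.

(3) If the $\ell_j$ are chosen among the coordinates of a basis adapted to the
layers, then $T$ is the change of variable of \cite{BB}. So our proof applies to
the very group and kernel considered there.
\end{rem}

\section{A scaling formula for the saturated kernel}\label{sec:scale}

From now on $q>2$. The homogeneous dimension $Q$ of $\G$ is defined by
$\det d_\lambda=\lambda^Q$. Thus $\det\delta_\lambda^*=\lambda^{Q-q}$ and
$Q\ge q>2$. We use the following standard result; see \cite[Theorem 2.1]{Fo75} and
\cite[Section 5.3]{BLU}.

\begin{thm}[Folland]\label{thm:Folland}
On a homogeneous Carnot group with $Q>2$, a sub-Laplacian $\LL_\G$ has exactly one
fundamental solution $\gamma\in L^1_{\rm loc}(\G)\cap C^\infty(\G\setminus\{0\})$,
$\LL_\G\gamma=-\Dir_0$, vanishing at infinity. For $g\ne0$ it
satisfies\footnote{The last identity is a consequence of uniqueness. For
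$\varphi\in C_0^\infty(\G)$, the smooth function
$v(g)=\int\gamma(h^{-1}\star g)\,\LL_\G\varphi(h)\,\dd h$ vanishes at infinity and
$\LL_\G v=-\LL_\G\varphi$. Hence $\gamma+v+\varphi=\gamma$. The equality
$v(0)=-\varphi(0)$ then says that $h\mapsto\gamma(h^{-1})$ is also a fundamental
solution.}
\[
 \gamma(g)>0,\qquad\gamma(d_\lambda g)=\lambda^{2-Q}\gamma(g),\qquad
 \gamma(g^{-1})=\gamma(g).
\]
\end{thm}

The \emph{saturation} of a Borel function $u\ge0$ on $\G$ is
\[
 Su(x,y)=\int_{\R^p}u\big((x,0)^{-1}\star(y,\eta)\big)\,\dd\eta\in[0,\infty],
\]
so that $\Gamma=S\gamma$. If $(y,\eta)=(x,0)\star g$, then $y=x\cdot g$ by
\eqref{eq:equiv}. This substitution and Tonelli's theorem give, for every Borel
function $f\ge0$,
\begin{equation}\label{eq:transfer}
 \int_{\R^n}Su(x,y)\,f(y)\,\dd y=\int_\G u(g)\,f(x\cdot g)\,\dd g .
\end{equation}
The same then holds for signed $f$, whenever the two sides are finite for $|f|$.

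Let $\rho=\gamma^{1/(2-Q)}$, with $\rho(0)=0$. This function is homogeneous of
degree $1$, and it is smooth and positive off the origin. Hence the sets
$B_r=\{\rho\le r\}=d_r(B_1)$ are compact and shrink to $\{0\}$ as $r\to0$. We fix
$\kappa\in C_0^\infty((0,1))$, extended by zero, with $\kappa\ge0$ and
$\int_0^\infty t^{Q-3}\kappa(t)\,\dd t=1$. Then $k=\kappa\circ\rho$ is a
nonnegative test function supported in $B_1$, and the substitution $s=t\rho(g)$
gives
\begin{equation}\label{eq:bumps}
 \int_0^\infty t^{Q-3}\,k(d_tg)\,\dd t=\rho(g)^{2-Q}=\gamma(g)\qquad(g\neq0).
\end{equation}

\begin{lem}\label{lem:K}
The kernel $K=Sk$ satisfies \eqref{eq:scale} for all $x\ne y$. Moreover:
\begin{itemize}
\item[(i)] $K$ is smooth on $\R^n\times\R^n$, and it is bounded on $C\times\R^n$ for
 every compact set $C\subset\R^n$;
\item[(ii)] $K(\delta_tx,\delta_ty)=0$ unless $y\in x\cdot B_{1/t}$;
\item[(iii)] $\int_{\R^n}K(\delta_tx,\delta_ty)\,\dd y=t^{-q}\int_\G k$.
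\end{itemize}
\end{lem}

\begin{proof}
Since $d_t$ is an automorphism, the substitution $\eta\mapsto\delta_t^*\eta$ gives
\begin{equation}\label{eq:Kt}
 K(\delta_tx,\delta_ty)
 =t^{Q-q}\int_{\R^p}k\Big(d_t\big((x,0)^{-1}\star(y,\eta)\big)\Big)\,\dd\eta .
\end{equation}
Inserting \eqref{eq:bumps} in \eqref{eq:Gamma} and using Tonelli's theorem, we get
\eqref{eq:scale}.

For $x\in C$, the smooth integrand defining $K$ vanishes unless $(y,\eta)$ lies in
the compact set $(C\times\{0\})\star B_1$. This proves (i). If \eqref{eq:Kt} is not
zero, then $(y,\eta)=(x,0)\star g$ for some $\eta$ and some $g\in B_{1/t}$, whence
$y=x\cdot g$. This proves (ii). Finally, (iii) follows from \eqref{eq:transfer} with
$u=k$ and $f=1$, after the substitution $y\mapsto\delta_{1/t}y$.
\end{proof}

\begin{prop}\label{prop:prop}
Properties \emph{(b)}, \emph{(c)} and \emph{(d)} of Theorem \ref{thm:main} hold,
and $\Gamma(x;\cdot)$ is locally integrable for every $x\in\R^n$.
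\end{prop}

\begin{proof}
Positivity is clear from \eqref{eq:Gamma}. Homogeneity follows by replacing $t$
with $t/\lambda$ in \eqref{eq:scale}.

\emph{Finiteness and smoothness.} Let $D\subset\R^n\times\R^n$ be a closed ball
disjoint from the diagonal. As $g\to0$, we have $x\cdot g\to x$ uniformly for
bounded $x$. So there is $\tau>0$ such that $y\notin x\cdot B_{1/\tau}$ for all
$(x,y)\in D$. By Lemma \ref{lem:K}(ii),
\[
 \Gamma(x;y)=\int_0^\tau t^{q-3}K(\delta_tx,\delta_ty)\,\dd t\qquad\text{on $D$.}
\]
The function $K(\delta_tx,\delta_ty)$ and each of its $(x,y)$-derivatives are
bounded for $(x,y)\in D$ and $0<t\le\tau$. Since $q>2$, the weight $t^{q-3}$ is
integrable on $(0,\tau)$. Thus $\Gamma$ is finite on $D$ and smooth in its
interior.

\emph{Decay.} Let $C\subset\R^n$ be compact. The set
$\{\delta_tx:x\in C,\ 0<t\le1\}$ is bounded, so by Lemma \ref{lem:K}(i) there is
$M=M(C)$ such that
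\begin{equation}\label{eq:small}
 \int_0^\varepsilon t^{q-3}K(\delta_tx,\delta_ty)\,\dd t\le M\varepsilon^{q-2}
 \qquad(x\in C,\ y\in\R^n,\ 0<\varepsilon\le1).
\end{equation}
If $x\in C$ and $y$ is outside the compact set $C\cdot B_{1/\varepsilon}$, the
integrand of \eqref{eq:scale} vanishes for $t\ge\varepsilon$. Hence
$\Gamma(x;y)\le M\varepsilon^{q-2}$, which proves (d).

\emph{Local integrability.} We split \eqref{eq:scale} at $t=1$. By
\eqref{eq:small} and Lemma \ref{lem:K}(iii),
\[
 \int_C\Gamma(x;y)\,\dd y\le M\,|C|+\int_1^\infty t^{-3}\,\dd t\int_\G k
 \qquad\text{for every }x\in C.
\]
The right-hand side is finite and independent of $x\in C$. This gives the local
integrability of both $\Gamma(x;\cdot)$ and $\Gamma$.
\end{proof}

\section{Fundamental solution, symmetry and uniqueness}\label{sec:fund}

The next result contains both the equation for $\Gamma$ and a Liouville property.

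\begin{prop}\label{prop:rep}
Let $f\in C^\infty(\R^n)$ vanish at infinity, and suppose that $\LL f$ has compact
support. Then
\[
 \int_{\R^n}\Gamma(x;y)\,\LL f(y)\,\dd y=-f(x)\qquad\text{for every }x\in\R^n.
\]
\end{prop}

\begin{proof}
Take $\chi\in C_0^\infty(\G,[0,1])$ equal to $1$ near $0$, and let
$\psi=-\LL_\G((1-\chi)\gamma)$. This function is smooth. It vanishes outside the
support of $\chi$, because $\gamma$ is $\LL_\G$-harmonic there. Hence
\[
 \LL_\G(\chi\gamma)=-\Dir_0+\psi
\]
is an identity between compactly supported distributions, and it can be tested
against any smooth function. For $R\ge1$ we choose
\[
 u(g)=f(x\cdot d_Rg)=(f\circ\pi)\big((x,0)\star d_Rg\big).
\]
Since $\LL_\G$ is homogeneous of degree $2$, is left-invariant and lifts $\LL$, we
have $\LL_\G u(g)=R^2(\LL f)(x\cdot d_Rg)$. We now replace $g$ by $d_{1/R}\,g$ in
the integral $\int\chi\gamma\,\LL_\G u$. The powers of $R$ cancel by the
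homogeneity of $\gamma$, and we obtain
\begin{equation}\label{eq:green}
 \int_\G\chi(d_{1/R}\,g)\,\gamma(g)\,(\LL f)(x\cdot g)\,\dd g
 =-f(x)+\int_\G\psi(g)\,f(x\cdot d_Rg)\,\dd g .
\end{equation}

Let $R\to\infty$. By \eqref{eq:transfer} and the local integrability of
$\Gamma(x;\cdot)$, the function $\gamma(g)\,(\LL f)(x\cdot g)$ is integrable on
$\G$, with integral $\int\Gamma(x;y)\,\LL f(y)\,\dd y$. By dominated convergence,
this is the limit of the left-hand side of \eqref{eq:green}. As for the right-hand
side, \eqref{eq:equiv} gives
\[
 x\cdot d_Rg=\delta_R\big((\delta_{1/R}\,x)\cdot g\big),\qquad\text{where}\quad
 (\delta_{1/R}\,x)\cdot g\to0\cdot g=\pi(g).
\]
Thus $|x\cdot d_Rg|\to\infty$ whenever $\pi(g)\ne0$, that is, for almost every $g$.
Since $f$ is bounded and vanishes at infinity, the last integral in
\eqref{eq:green} tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
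The group is given by Proposition \ref{prop:lift}. Properties (b), (c), (d) are in
Proposition \ref{prop:prop}, and (a) follows from Propositions \ref{prop:prop} and
\ref{prop:rep}.

(e) Let $\varphi,f\ge0$ be test functions on $\R^n$ with disjoint supports. By
\eqref{eq:transfer},
\[
 \iint\Gamma(x;y)\,\varphi(x)f(y)\,\dd x\,\dd y
 =\int_\G\int_{\R^n}\gamma(g)\,\varphi(x)\,f(x\cdot g)\,\dd x\,\dd g .
\]
The involution $(x,g)\mapsto(x\cdot g,g^{-1})$ preserves Lebesgue measure
(Proposition \ref{prop:lift}) and the value of $\gamma(g)$. It exchanges the roles
of $\varphi$ and $f$ on the right-hand side. So $\Gamma(x;y)-\Gamma(y;x)$ has
integral zero against every such product $\varphi(x)f(y)$. Being continuous off the
diagonal, it vanishes there. Harmonicity follows from (a), (c) and $\LL^*=\LL$.

(f) Let $\Gamma'$ be another such function, and fix $x$. Then
$w=\Gamma'(x;\cdot)-\Gamma(x;\cdot)$ is locally integrable, and $\LL w=0$ in the
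sense of distributions. By Remark \ref{rem:lift} and H\"ormander's theorem, $w$
agrees almost everywhere with a smooth function $f$. By continuity, $w=f$ on
$\R^n\setminus\{x\}$. So $f$ vanishes at infinity and $\LL f=0$, and Proposition
\ref{prop:rep} gives $f\equiv0$.
\end{proof}

\section{An example}\label{sec:ex}

We illustrate the construction on the Grushin fields $X_1=\de_{x_1}$ and
$X_2=x_1\de_{x_2}$, for which $(\sigma_1,\sigma_2)=(1,2)$ and $q=3$. For
$A=aX_1+bX_2+c\,\de_{x_2}$, applying $e^A$ to the coordinates gives
\[
 x\cdot A=\big(x_1+a,\ x_2+c+bx_1+\tfrac12ab\big).
\]
With $\ell(A)=b$ we have $T(A)=(a,\,c+\frac12ab,\,b)$, so that
\[
 (x,\xi)\star(y,\eta)=(x_1+y_1,\ x_2+y_2+x_1\eta,\ \xi+\eta).
\]
This is the Heisenberg group, with $Z_1=\de_{x_1}$ and $Z_2=x_1\de_{x_2}+\de_\xi$.
By Folland's explicit formula \cite{Fo73}, $\gamma(x,\xi)$ is a positive multiple of
$\big((x_1^2+\xi^2)^2+4(2x_2-x_1\xi)^2\big)^{-1/2}$. Then \eqref{eq:Gamma} becomes
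\[
 \Gamma(x;y)=c_0\int_\R\Big[\big((x_1-y_1)^2+\eta^2\big)^2
 +4\big(2x_2-2y_2+(x_1+y_1)\eta\big)^2\Big]^{-1/2}\dd\eta ,
\]
in agreement with \cite{BB}. Here the symmetry of $\Gamma$ is visible as the
substitution $\eta\mapsto-\eta$.

\end{document}
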